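\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}

\title{Stability and Greedy Recovery by a Single Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chatziafratis, Roughgarden and Vondr\'ak proved that the greedy algorithm finds the exact maximum of a monotone submodular function over a $p$-extendible system whenever the instance is $(p+1)$-stable. Their proof charges the entire optimal solution to the entire greedy solution. We give a short proof that looks at one step of the algorithm, makes one exchange, and perturbs one element. We also derive their recovery and approximation guarantees for local search from a single lemma. As a byproduct, we show that the stability threshold of the greedy algorithm under a cardinality constraint $k$ is exactly $2-1/k$.
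\end{abstract}

\section{Introduction}\label{sec:introduction}

The greedy algorithm often returns a much better solution than its worst-case analysis promises. One explanation, proposed by Bilu and Linial~\cite{BL12}, is that many inputs have an optimum that is insensitive to errors in the data, and that such an optimum is easier to find.

\begin{definition}[$\gamma$-stability, informal]
An instance is \emph{$\gamma$-stable} if one solution is strictly better than all others, however the values in the input are inflated by factors of at most $\gamma$.
\end{definition}

Chatziafratis, Roughgarden and Vondr\'ak~\cite{CRV17} extended this notion to monotone submodular objectives. Their Greedy Recovery theorem says that, on a $p$-extendible system, the greedy algorithm solves every $(p+1)$-stable instance exactly.

For additive objectives they needed only to examine the algorithm's first mistake. For submodular objectives, where the value of an element depends on the other elements chosen, they followed the algorithm to the end. This leaves a natural question: \textbf{is the first mistake already enough to contradict stability in the submodular case?} We show that it is.

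\subsection{Our Results}

Our main contribution is a new proof of the Greedy Recovery theorem~\cite[Theorem~4.3]{CRV17}, with the same definitions and the same constant. It appears in Section~\ref{sec:greedy}, and the idea is as follows. Let $e$ be the first element that the algorithm takes from outside the optimum. Forcing $e$ into the optimum displaces at most $p$ elements. The algorithm passed over each of them in favor of $e$, so the loss is at most $p\,f(\{e\})$. This is exactly the amount that a $(p+1)$-perturbation may add to the sets containing $e$.

The original proof has four steps. It builds a chain of subsets of the optimum along the whole run, and so divides the optimum into blocks. It shows that boosting a sequence of elements by their successive marginal values is a valid perturbation. It separates out the elements that the two solutions share. Finally, it sums the charges over the remaining blocks. We need none of these steps, because the solution that we compare with the optimum is a neighbor of the optimum rather than the output of the algorithm.

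Table~\ref{table-results} lists the recovery guarantees of~\cite{CRV17} that are proved here. Section~\ref{sec:additive} recalls their additive argument. Section~\ref{sec:submodular} proves the main theorem and its variants for approximate oracles and welfare maximization. Section~\ref{sec:local} treats local search. There the gain is more modest: one induction replaces their three proofs for approximation, recovery and matroid intersection.

Appendix~\ref{sec:counter} checks that the constants for the greedy algorithm cannot be lowered. It also proves the bound $2-1/k$ for cardinality constraints, where~\cite{CRV17} left the threshold between $2-1/k$ and $2$. We do not revisit their negative results for local search or for general $p$-systems.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Algorithm & Constraint & Additive & Submodular\\
\hline
Greedy & $p$-extendible & $p$ & $p+1$\\
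Local search & $p$-extendible & $p^2$ & $p^2+1$\\
Local search & intersection of $p$ matroids & $p$ & $p+1$\\
\hline
\end{tabular}
\caption{Stability that suffices for exact recovery. These bounds are due to~\cite{CRV17}. The proof for the top right entry is our main result.}
\label{table-results}
\end{table}

\subsection{Further Related Work}

The worst-case analysis of the greedy algorithm on independence systems goes back to Korte and Hausmann~\cite{KH78} and Fisher, Nemhauser and Wolsey~\cite{FNW78}. Mestre~\cite{Mestre06} introduced $p$-extendible systems. The chain construction in~\cite{CRV17} follows C\u{a}linescu et al.~\cite{CCPV11}.

The closest argument to ours is the additive proof in~\cite[Theorem~3.1]{CRV17}, from which we take the exchange at the first mistake. Our perturbation is the one-element case of their Proposition~4.2. What we add is the observation that these two ingredients already prove the submodular theorem.

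Related observations have been made for two special matroids. Fikioris and Fotakis~\cite{FF20} define stability of combinatorial auctions by inflating one bidder's value for one item, and compute optimal allocations of $2$-stable instances. Torrico, Singh and Pokutta~\cite{TSP20} remark that, under a cardinality constraint, singleton values suffice to solve $2$-stable instances. For general $p$-extendible systems, we know of no earlier proof other than the original one.

Section~\ref{sec:local} uses the viewpoint of \emph{certified} algorithms, due to Makarychev and Makarychev~\cite{MM20}, in which the output is shown to be optimal for some perturbation of the input. Angelidakis et al.~\cite{AABCD19} proved such a statement for the greedy algorithm with additive weights on $p$-extendible systems.

\section{Preliminaries}\label{sec:preliminaries}

The ground set $X$ is finite and $p\ge1$ is an integer. We write $A+e$ for $A\cup\{e\}$, $A-e$ for $A\sm\{e\}$, and $f(e)$ for $f(\{e\})$.

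\begin{itemize}
\item \emph{$p$-extendible systems.} An independence system is a nonempty family $\I\sse2^X$ that is closed under taking subsets. It is \emph{$p$-extendible} if, whenever $A\sse B\in\I$, $e\notin B$ and $A+e\in\I$, some $Z\sse B\sm A$ with $|Z|\le p$ satisfies $(B\sm Z)+e\in\I$. Matroids are $1$-extendible, and so an intersection of $p$ matroids is $p$-extendible.

\item \emph{Submodular maximization.} The goal is to maximize $f:2^X\to\RR_{\ge0}$ over $\I$. The marginal value of $e$ at $A$ is $f_A(e)=f(A+e)-f(A)$. The function is \emph{monotone} and \emph{submodular} if $0\le f_B(e)\le f_A(e)$ for all $A\sse B$ and $e\notin B$. In particular, $f_A(e)\le f(e)$. We do not require $f(\emptyset)=0$. The function is \emph{additive} if $f(T)=\sum_{e\in T}f(e)$ for all $T$. For any element weights $w$, we write $w(T)=\sum_{e\in T}w(e)$.

\item \emph{Greedy.} Starting from $A=\emptyset$, repeatedly add an element $e\notin A$ that maximizes $f_A(e)$ subject to $A+e\in\I$. Ties are broken arbitrarily. Stop when $A$ is a maximal independent set.

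\item \emph{Local search.} A \emph{$(p,1)$-swap} replaces $A\in\I$ by a set $(A\sm Y)+b\in\I$, where $b\notin A$, $Y\sse A$ and $|Y|\le p$. The algorithm stops at a \emph{local optimum}, a set whose value no such swap increases.

\item \emph{Additive stability.} For additive $f$, a $\gamma$-perturbation multiplies each weight $f(e)$ by its own factor in $[1,\gamma]$. The instance is $\gamma$-stable if the same set $S^*$ is the unique optimum of every $\gamma$-perturbation.
\end{itemize}

\section{Warm-up: The Additive Case}\label{sec:additive}

We first recall the additive result, with its original proof in condensed form. The later sections do not depend on it.

\begin{theorem}[{\cite[Theorem~3.1]{CRV17}}]\label{th:additive}
If $\I$ is $p$-extendible, $f$ is additive, and the instance is $p$-stable with optimum $S^*$, then Greedy outputs $S^*$.
\end{theorem}

\begin{proof}
Suppose that $e$ is the first element chosen outside $S^*$, and let $A\sse S^*$ be the set chosen before it. There is $Z\sse S^*\sm A$ with $|Z|\le p$ and $(S^*\sm Z)+e\in\I$. Greedy could have chosen any element of $Z$ instead of $e$, so $f(Z)\le p\,f(e)$. If we multiply the weight of $e$ by $p$, then $(S^*\sm Z)+e$ is at least as good as $S^*$, contrary to stability. Hence the output is contained in $S^*$, and by maximality it equals $S^*$.
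\end{proof}

Two things change for a submodular function. First, the cost of removing $Z$ depends on the set it is removed from. Diminishing returns work in our favor here, since $S^*\sm Z$ contains $A$. Second, $e$ may add nothing to $S^*\sm Z$. The perturbation must then pay for the whole loss, and this accounts for the step from $p$ to $p+1$.

\section{The Submodular Case}\label{sec:submodular}

\subsection{Perturbations of submodular functions}

We use the definition of~\cite{CRV17} unchanged.

\begin{definition}[$\gamma$-perturbation and $\gamma$-stability]\label{def:stability}
Let $f:2^X\to\RR_{\ge0}$ be monotone submodular and let $\gamma\ge1$. A function $\tilde f$ is a \emph{$\gamma$-perturbation} of $f$ if
\begin{enumerate}
\item $\tilde f$ is monotone and submodular;
\item $f(T)\le\tilde f(T)\le\gamma f(T)$ for all $T\sse X$;
\item $0\le\tilde f_T(j)-f_T(j)\le(\gamma-1)f(j)$ for all $T\sse X$ and $j\notin T$.
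\end{enumerate}
The instance is \emph{$\gamma$-stable} with optimum $S^*$ if $S^*$ is the unique maximizer over $\I$ of every $\gamma$-perturbation of $f$.
\end{definition}

\subsection{Greedy recovery}\label{sec:greedy}

\begin{theorem}[Greedy Recovery]\label{th:main}
If $\I$ is $p$-extendible, $f$ is monotone submodular, and the instance is $(p+1)$-stable with optimum $S^*$, then Greedy outputs $S^*$.
\end{theorem}

\begin{proof}
The output is a maximal independent set, so it suffices to show that Greedy never leaves $S^*$. Suppose that $e$ is the first element chosen outside $S^*$, and let $A\sse S^*$ be the set chosen before it. By $p$-extendibility there is $Z\sse S^*\sm A$ with $|Z|\le p$ and $J:=(S^*\sm Z)+e\in\I$.

Every $z\in Z$ was a feasible alternative to $e$, so $f_A(z)\le f_A(e)\le f(e)$. Since $A\sse S^*\sm Z$, submodularity and monotonicity give
\begin{equation}\label{eq:loss}
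f(S^*)\;\le\; f(S^*\sm Z)+\sum_{z\in Z}f_A(z)\;\le\; f(J)+p\,f(e).
\end{equation}
Now give a bonus to the sets containing $e$:
\[
\tilde f(T):=f(T)+p\,f(e)\cdot\mathbf 1[e\in T].
\]
This raises the marginal values of $e$ by the constant $p\,f(e)$ and changes no other marginal value, so properties 1 and 3 hold with $\gamma=p+1$. Property 2 holds because $f(e)\le f(T)$ when $e\in T$. Thus $\tilde f$ is a $(p+1)$-perturbation. But $J\ne S^*$, and \eqref{eq:loss} says that $\tilde f(S^*)\le\tilde f(J)$. This contradicts stability.
\end{proof}

\begin{remark}
The greedy rule was used only to get $f_A(z)\le f(e)$. If each choice is only within a factor $\alpha\in(0,1]$ of the best marginal value, then $f_A(z)\le f(e)/\alpha$. A bonus of $p\,f(e)/\alpha$ then gives recovery under $(1+p/\alpha)$-stability, as in~\cite[Remark~4.4]{CRV17}. If the algorithm always adds the feasible element of largest \emph{singleton} value, then $f_A(z)\le f(z)\le f(e)$, and the proof applies unchanged. This extends the remark of~\cite{TSP20} to all $p$-extendible systems.
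\end{remark}

\subsection{Welfare maximization}

When $f$ is a sum of valuations, the bonus can be given to a single one of them. The case $p=1$ of the next statement implies~\cite[Theorem~4.5]{CRV17}; see also~\cite{FF20}.

\begin{theorem}
Let $\I$ be $p$-extendible, let $X_1,\dots,X_n$ partition $X$, and let $f(T)=\sum_if_i(T\cap X_i)$, where each $f_i:2^{X_i}\to\RR_{\ge0}$ is monotone submodular. Suppose that $S^*$ is the unique optimum whenever one $f_i$ is replaced by a $(p+1)$-perturbation of $f_i$. Then Greedy outputs $S^*$.
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{th:main}, and let $X_i$ be the part containing $e$. Then $f_A(e)\le f_i(e)$, so \eqref{eq:loss} holds with $f_i(e)$ in place of $f(e)$. Adding the bonus $p\,f_i(e)\cdot\mathbf 1[e\in T]$ to $f_i$ gives the same contradiction.
\end{proof}

\section{Local Search}\label{sec:local}

A local optimum has no first mistake to examine, so here we repeat the exchange by induction, in the manner of Mestre~\cite{Mestre06}. The two uses of extendibility below, and the perturbation by successive marginal values, come from~\cite{CRV17}. Stating the exchange as a lemma about weights removes the need for a greedy ordering, a contraction step, and a matching between matroid bases.

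\subsection{The price of entering a solution}

Fix a $p$-extendible system $\I$, a set $A\in\I$, and weights $w:A\to\RR_{\ge0}$. For $b\notin A$ with $\{b\}\in\I$, define the \emph{price}
\[
c(b):=\min\{w(Y):\ Y\sse A,\ |Y|\le p,\ (A\sm Y)+b\in\I\}.
\]
Some such $Y$ exists, by extendibility applied to $\emptyset\sse A$.

\begin{lemma}\label{lem:price}
Every $J\in\I$ satisfies $c(J\sm A)\le p^2\,w(A\sm J)$.
\end{lemma}

\begin{proof}
We use induction on $|A\sm J|$. If $A\sse J$, then every element of $J\sm A$ has price $0$. Otherwise let $a$ be a heaviest element of $A\sm J$. Since $(A\cap J)+a\in\I$, there is $Z\sse J\sm A$ with $|Z|\le p$ and $J':=(J\sm Z)+a\in\I$.

For each $z\in Z$ we have $(A\cap J)+z\in\I$. So $z$ can enter $A$ by displacing at most $p$ elements of $A\sm J$, and $c(z)\le p\,w(a)$. Since $A\sm J'=(A\sm J)-a$, the induction hypothesis gives
\[
c(J\sm A)=c(Z)+c(J'\sm A)\le p^2w(a)+p^2w(A\sm J')=p^2w(A\sm J).\qedhere
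\]
\end{proof}

\subsection{Recovery and approximation}

The next theorem contains Theorems 5.3, 5.4 and 5.5 of~\cite{CRV17}.

\begin{theorem}\label{th:local}
Let $\I$ be $p$-extendible and set $\rho=p^2$, or let $\I$ be an intersection of $p$ matroids and set $\rho=p$. Let $f$ be monotone submodular and set $\gamma=\rho+1$, or let $f$ be additive and set $\gamma=\rho$. Then every local optimum $A$ under $(p,1)$-swaps maximizes some $\gamma$-perturbation of $f$ over $\I$. Consequently $f(A)\ge\frac1\gamma\max_{J\in\I}f(J)$, and $A$ is the optimum if the instance is $\gamma$-stable.
\end{theorem}

\begin{proof}
Order $A$ arbitrarily, and let $w(a)$ be the marginal value of $a$ at the set of its predecessors. For every $Y\sse A$,
\begin{equation}\label{eq:sandwich}
f(A)-f(A\sm Y)\;\le\; w(Y)\;\le\; f(Y).
\end{equation}
For the left inequality, add the elements of $Y$ in order to $A\sm Y$; each joins a superset of its predecessors. For the right one, add them in order to $\emptyset$; each joins a subset of its predecessors.

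If $(A\sm Y)+b$ is a $(p,1)$-swap, then submodularity, local optimality and \eqref{eq:sandwich} give
\begin{equation}\label{eq:swap}
f_A(b)\le f((A\sm Y)+b)-f(A\sm Y)\le f(A)-f(A\sm Y)\le w(Y).
\end{equation}
We claim that every $J\in\I$ satisfies
\begin{equation}\label{eq:sum}
\sum_{b\in J\sm A}f_A(b)\le\rho\,w(A\sm J).
\end{equation}
In the $p$-extendible case, \eqref{eq:swap} gives $f_A(b)\le c(b)$, and Lemma~\ref{lem:price} applies. For an intersection of matroids, let $c_i(b)$ be the price of $b$ in the $i$th matroid, viewed as a $1$-extendible system, and let $Y_i$ attain it. Then $Y=\bigcup_iY_i$ defines a $(p,1)$-swap, so $f_A(b)\le\sum_ic_i(b)$. The lemma gives $c_i(J\sm A)\le w(A\sm J)$ for each $i$, and summing proves \eqref{eq:sum}.

In general $f(J)\le f(A)+\sum_{b\in J\sm A}f_A(b)$. For additive $f$ we have the sharper identity $f(J)=f(A)-w(A\sm J)+\sum_{b\in J\sm A}f_A(b)$. In both cases \eqref{eq:sum} yields
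\[
f(J)\le f(A)+(\gamma-1)\,w(A\sm J).
\]
This says that $A$ maximizes $\tilde f(T):=f(T)+(\gamma-1)\,w(T\cap A)$ over $\I$. The added term is nonnegative and additive, which gives property 1. Properties 2 and 3 follow from $w(T\cap A)\le f(T\cap A)\le f(T)$ and $w(a)\le f(a)$, both given by \eqref{eq:sandwich}. For additive $f$, the perturbation just multiplies the weights in $A$ by $\gamma$.

Finally, $f(J)\le\tilde f(J)\le\tilde f(A)\le\gamma f(A)$ for all $J\in\I$. If the instance is $\gamma$-stable, the only maximizer of $\tilde f$ is $S^*$, so $A=S^*$.
\end{proof}

\appendix

\section{Tightness}\label{sec:counter}

The following example extends to all $p$ the matching and coverage examples of~\cite{CRV17}.

\begin{proposition}
For every $p\ge1$ and $1\le\gamma<p+1$, Greedy fails on some $\gamma$-stable submodular instance over an intersection of $p$ matroids. If $\gamma<p$, the objective can be taken to be additive.
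\end{proposition}

\begin{proof}
Let $X=\{e,y,z_1,\dots,z_p\}$, and let the $i$th matroid forbid the pair $\{e,z_i\}$. Choose $\epsilon>0$ with $\gamma(1+\epsilon)<p+1$, and take the monotone submodular function
\[
f(T)=|T\cap\{z_1,\dots,z_p\}|+\mathbf 1[T\cap\{e,y\}\ne\emptyset]+\epsilon\cdot\mathbf 1[e\in T].
\]
Greedy starts with $e$, so it misses $S^*=X-e$, which has value $p+1$.

Let $f+g$ be a $\gamma$-perturbation. By property 3, $g$ is monotone and $g(X)\le g(S^*)+(\gamma-1)(1+\epsilon)$. An independent set $J$ containing $e$ has $f(J)=1+\epsilon$, so
\[
f(J)+g(J)\le\gamma(1+\epsilon)+g(S^*)<f(S^*)+g(S^*).
\]
Every other independent set $J\ne S^*$ is a proper subset of $S^*$, with $f(J)<f(S^*)$ and $g(J)\le g(S^*)$. So the instance is $\gamma$-stable. Deleting $y$ makes $f$ additive, and the same argument applies when $\gamma(1+\epsilon)<p$.
\end{proof}

\subsection{Cardinality constraints}

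Let $\I=\{T:|T|\le k\}$ with $k\ge1$. It is shown in~\cite[Appendix~D.1]{CRV17} that Greedy can fail on $\gamma$-stable instances whenever $1\le\gamma<2-1/k$. Averaging over the possible exchanges gives the matching upper bound.

\begin{proposition}
Under a cardinality constraint $k$, Greedy recovers the optimum of every $(2-1/k)$-stable monotone submodular instance.
\end{proposition}

\begin{proof}
Let $e$ and $A$ be as in the proof of Theorem~\ref{th:main}. Put $\delta=f_A(e)$, $U=S^*+e$, $R=S^*\sm A$ and $m=|R|\le k$. We have $m\ge1$, since otherwise $U=A+e$ would be feasible and at least as good as $S^*$. The greedy rule and submodularity give
\[
f(S^*)\le f(A)+m\delta
\qquad\text{and}\qquad
\sum_{z\in R}\bigl(f(U)-f(U-z)\bigr)\le f(U)-f(A+e).
\]
Using $f(U)\ge f(S^*)$, we get
\[
\sum_{z\in R}f(U-z)\ge(m-1)f(U)+f(A)+\delta\ge m\,f(S^*)-(m-1)\delta.
\]
So for some $z\in R$, the feasible set $J=U-z$ satisfies
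\[
f(S^*)\le f(J)+(1-1/m)\,\delta\le f(J)+(1-1/k)f(e).
\]
As in the proof of Theorem~\ref{th:main}, a bonus of $(1-1/k)f(e)$ on the sets containing $e$ is a $(2-1/k)$-perturbation. Under it $J$ is at least as good as $S^*$, a contradiction.
\end{proof}

\end{document}
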